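# Global $L^p$ estimates for degenerate Ornstein–Uhlenbeck operators with measurable coefficients: a transference principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that global $L^p$ estimates for a degenerate Ornstein–Uhlenbeck or Kolmogorov operator follow from the estimate, at the same exponent, for uniformly parabolic operators in the diffusive variables alone. We also prove a converse. The drift matrix need not be homogeneous. This gives estimates for every $1<p<\infty$ with coefficients that are merely measurable in a spatial direction. For $p$ near $2$, it allows Cordes coefficients that are merely measurable in all diffusive variables. A counterexample shows that regularity in the degenerate variables cannot be dropped.

## 1. Introduction

Let $N=p_0+p_1+\cdots$ with $p_0\ge p_1\ge\dots\ge1$. Put $d=p_0$, $n=N-d$ and $x=(v,y)\in\mathbb R^d\times\mathbb R^n$. Let $B$ be a constant matrix whose $p_i\times p_j$ blocks satisfy
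$$B_{ij}=0\quad(i>j+1),\qquad \operatorname{rank}B_{j+1,j}=p_{j+1}.$$
This is the transpose of the matrix in [BCLP2]. The remaining blocks are arbitrary, and $B$ is called *homogeneous* if they vanish. Let $a(t,x)$ be a Borel field of symmetric $d\times d$ matrices that is *elliptic*, meaning $\Lambda^{-1}I\le a\le\Lambda I$. Set
$$\mathcal A=a:\nabla_v^2+Bx\cdot\nabla,\qquad Y=\partial_t-Bx\cdot\nabla,\qquad L=\partial_t-\mathcal A .$$

### Known results

Bramanti, Cupini, Lanconelli and Priola proved
$$\|\nabla_v^2u\|_p+\|Bx\cdot\nabla u\|_p\le C(\|\mathcal Au\|_p+\|u\|_p),\qquad u\in C_c^\infty(\mathbb R^N),\tag{1}$$
for $1<p<\infty$, first for constant $a$ [BCLP1] and then for uniformly continuous $a$ [BCLP2]. They also proved the analogue for $L$ on a thin strip. The other main results are these.

- Bramanti, Cerutti and Manfredini [BCM] proved local estimates for VMO coefficients.
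- Menozzi [Me] treated more general drifts, with $a$ measurable in $t$ and uniformly continuous in $x$.
- Dong and Yastrzhembskiy [DY] treated the kinetic drift, with $a$ measurable in $t$ and of small mean oscillation in $x$. They also obtained weighted mixed-norm estimates, which we do not consider.
- Biagi and Bramanti [BB] treated every homogeneous $B$, with $a$ measurable in $t$ and VMO in $x$.

To my knowledge, all previous estimates of this type in the degenerate case require small mean oscillation in *every* spatial variable. For kinetic equations with merely measurable coefficients, Aleksandrov and Harnack estimates were obtained recently [HZ, LMM, L+]. These do not give $L^p$ bounds on $\nabla_v^2u$.

### New results

Let $\delta_r=\operatorname{diag}(rI_{p_0},r^3I_{p_1},r^5I_{p_2},\dots)$ and $Q_r=(-r^2,r^2)\times\delta_r(-1,1)^N$. For $z=(t_0,x_0)$ put
$$\Phi_{z,r}(t,x)=(t_0+r^2t,\ e^{-r^2tB}x_0+\delta_rx),\qquad Q_r(z)=\Phi_{z,r}(Q_1).$$

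Let $\Omega=(-1,1)\times\mathbb R^d$. Denote by $\mathcal P(p,K)$ the set of elliptic Borel fields $\bar a(t,v)$ on $\Omega$, Lipschitz in $v$ uniformly in $t$, for which $P=\partial_t-\bar a:\nabla_v^2$ satisfies
$$\|\nabla_v^2\varphi\|_{L^p((-1,T)\times\mathbb R^d)}\le K\|P\varphi\|_{L^p((-1,T)\times\mathbb R^d)}\tag{2}$$
for all $T\le1$ and $\varphi\in C_c^\infty((-1,\infty)\times\mathbb R^d)$. No bound is imposed on the Lipschitz constant.

**Hypothesis $H(K,\gamma,r_0)$.** For every $z\in\mathbb R^{1+N}$ and $0<r\le r_0$ there is $\bar a\in\mathcal P(p,K)$ with
$$\int_{Q_1}|a\circ\Phi_{z,r}-\bar a|\le\gamma .\tag{3}$$

**Theorem 1 (transference).** *Let $1<p<\infty$ and $K>0$. There are $\gamma,C>0$, depending only on $p,K,\Lambda,B$, with the following property. If $H(K,\gamma,r_0)$ holds for some $r_0\le1$, then*
$$\|\nabla_v^2u\|+\|Yu\|\le C\big(\|Lu\|+r_0^{-2}\|u\|\big)\tag{4}$$
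*in $L^p((-\infty,T)\times\mathbb R^N)$, for all $T\le\infty$ and $u\in C_c^\infty(\mathbb R^{1+N})$. If $a$ is independent of $t$, then (1) holds.*

The next theorem shows that, at the level of a priori estimates, the condition on the dependence on $(t,v)$ is also necessary.

**Theorem 2 (converse).** *Let $a$ be Lipschitz in $x$ uniformly in $t$. Assume $|a(t,v,y)-a(t,v,y')|\le\omega(|y-y'|)$ for a modulus of continuity $\omega$. Suppose that*
$$\|\nabla_v^2u\|\le C_0\|Lu\|+C_1\|u\|$$
*for all $T,u$ as in Theorem 1. Then $H(2C_0,\gamma,r_0)$ holds for every $\gamma>0$. Here $r_0$ depends only on $\gamma,\omega,C_0,C_1,p,\Lambda,B$, and not on the Lipschitz constant.*

For applications, consider the following families of elliptic Borel fields, together with their images under rotations of $\mathbb R^d$:

- **(a)** $\bar a=\bar a(t,v_1)$, where $\bar a_{11}$ depends only on $t$ or only on $v_1$;
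- **(b)** $\bar a=\bar a(t,v_1)$;
- **(c)** $d\ge2$ and $\bar a=\bar a(t,v_1,v_2)$, where $\bar a_{11}+\bar a_{22}$ depends only on $t$;
- **(d)** $\bar a=\bar a(t,v)$ satisfies the Cordes condition $(d+\varepsilon)(|\bar a|^2+\kappa^2)\le(\operatorname{tr}\bar a+\kappa)^2$, with fixed $\varepsilon,\kappa>0$ and the Frobenius norm.

**Corollary 3.** *Let $1<p<\infty$ in case (a). In cases (b)–(d), let $p$ be close enough to $2$, depending on $d,\Lambda$ (and $\varepsilon,\kappa$). There is $\gamma>0$ such that the conclusions of Theorem 1 hold whenever (3) holds for all $z$ and $r\le r_0$, with $\bar a$ in the chosen family. In particular, they hold in the following cases, where uniform continuity is understood uniformly in all other variables.*

1. *For every $p$: $a$ is measurable in $t$ and VMO in $x$ with respect to the cylinders $Q_r(z)$.*
2. *For every $p$: $a$ is measurable in $(t,x_1)$ and uniformly continuous in $(x_2,\dots,x_N)$, and $a_{11}$ is uniformly continuous in $x$. If the first row of $B$ vanishes, $a_{11}$ may instead be any measurable function of $x_1$.*
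3. *For $p$ near $2$: as in case 2, with no extra condition on $a_{11}$.*
4. *For $p$ near $2$: $d\ge2$, $a$ is measurable in $(t,x_1,x_2)$ and uniformly continuous in the other variables, and $a_{11}+a_{22}$ is uniformly continuous in $x$.*
5. *For $p$ near $2$: $a$ is measurable in $(t,v)$, is uniformly continuous in $y$, and satisfies the Cordes condition.*

Case 1 contains the main theorem of [BCLP2] and removes the homogeneity assumption from the estimate of [BB]. Cases 2–5 go beyond small mean oscillation, even for the kinetic drift. For example, they cover $\partial_t-v\partial_y-c(v)\partial_v^2$ for every $p$ and every measurable $c$ between two positive constants. Some restriction on $p$ is needed in (b) already in the nondegenerate case [K2].

**Theorem 4 (roughness in $y$).** *For every $\varepsilon\in(0,1)$ and all sufficiently large $p$, the following hold.*

- *There is $a(t,y)$ with $|a-1|\le\varepsilon$ such that (4), with $T=\infty$, fails for $\partial_t-v\partial_y-a\,\partial_v^2$, whatever the constants.*
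- *There is $a(y)$ with $|a-1|\le\varepsilon$ such that (1) fails for $a(y)\partial_{v_1}^2+\partial_{v_2}^2+v\cdot\nabla_y$ on $\mathbb R^4$.*

Dong and Wang [DW] gave counterexamples to Schauder estimates in which the roughness in $y$ lies in the source or the zeroth-order term. Here it lies in the leading coefficient.

### Method and credits

No kernel bounds are available for our frozen operators. We take the Fourier transform in $y$ and prove a square function estimate in $(t,v)$. This gives bounds in $L^q_{t,v}H^s_y$. Two applications of a real-variable lemma then give (4).

Combining a partial Fourier transform with a probabilistic representation goes back to [KK, DK]. Lemma 8 is a version, for time-dependent frequencies, of the Döblin–Fourier cancellation of Loher, Mooney and Mouhot [LMM]. Lemma 5 is a variant of the level-set arguments of [CP, Sh, AM]. Both lemmas are proved below.

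Unless stated otherwise, constants depend only on $p,K,\Lambda,B$. We write the proof for $n\ge1$. If $n=0$, omit $y$ and take $b=0$ in Section 3.

## 2. Cylinders and a real-variable lemma

The matrix $B_r=r^2\delta_r^{-1}B\delta_r$ has blocks $r^{2+2j-2i}B_{ij}$, so it extends continuously to $r\in[0,1]$. Its subdiagonal blocks do not depend on $r$, and all its other blocks are $O(r^2)$. Moreover,
$$r^2(Yu)\circ\Phi_{z,r}=(\partial_t-B_rx\cdot\nabla)(u\circ\Phi_{z,r}),\qquad |Q_r(z)|=|Q_1|r^D,\tag{5}$$
where $D=2+\sum_j(2j+1)p_j$.

There is $\kappa_0\geq 1$ such that $Q_s(z')\subset Q_{\kappa_0r}(z)$ whenever $Q_s(z')$ meets $Q_r(z)$ and $s\le2r\le2$. To see this, apply $\delta_r^{-1}$ to the difference of the two central curves. The result is bounded at a common time, and it evolves by $e^{-tB_r}$ in the rescaled time.

Hence the Vitali covering lemma and Lebesgue's differentiation theorem hold for these cylinders. Write $\langle f\rangle_{z,r}$ for the average of $f$ over $Q_r(z)$. The maximal operator $\mathcal Mf(z)=\sup_{r\le1}\langle|f|\rangle_{z,r}$ is bounded on $L^q$ for $q>1$. Everything in this section is uniform over bounded sets of matrices $B$ with the given block structure.

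**Lemma 5.** *Let $1<q<s<\infty$, $A\ge1$, $0\le F\in L^1(\mathbb R^{1+N})$ and $0\le g\in L^q\cap L^\infty$. Suppose that for almost every $z$ with $F(z)>0$ there is $\bar r=\bar r(z)\in(0,1]$ such that:*

*(i) $\langle F\rangle_{z,\bar r}\le g(z)$;*

*(ii) for each $r\le\bar r/4$, we have $F\le F_1+F_2$ on $Q_r(z)$, with $F_1,F_2\ge0$ and*
$$\langle F_1\rangle_{z,r}\le g(z),\qquad \langle F_2^s\rangle_{z,r}^{1/s}\le A\sup_{r\le\rho\le\bar r}\langle F\rangle_{z,\rho}+g(z).$$

*Then $\|F\|_q\le C(q,s,A,B)\|g\|_q$.*

*Proof.* Let $\Gamma\ge1$, $0<\eta\le(4\kappa_0)^{-D}$ and $\lambda>0$. Consider a Lebesgue point $z$ at which the hypotheses hold, with $F(z)>\Gamma\lambda$ and $g(z)\le\eta\lambda$. Let $r_z\le\bar r$ be the largest radius with $\langle F\rangle_{z,r_z}\ge\lambda$.

By (i) and continuity, this average equals $\lambda$, and $\lambda\le(\bar r/r_z)^D\eta\lambda$. So $\kappa_0r_z\le\bar r/4$, and (ii) applies on $Q_{\kappa_0r_z}(z)$ with the supremum at most $\lambda$. Where $F>\Gamma\lambda$, we have $F\le2F_1+2(\Gamma\lambda/2)^{1-s}F_2^s$. Therefore
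$$\int_{Q_{\kappa_0r_z}(z)\cap\{F>\Gamma\lambda\}}F\le C(\eta+\Gamma^{1-s})\lambda|Q_{r_z}|\le2C(\eta+\Gamma^{1-s})\int_{Q_{r_z}(z)\cap\{F>\lambda/2\}}F .$$
Vitali's lemma gives
$$\int_{\{F>\Gamma\lambda\}}F\le C(\eta+\Gamma^{1-s})\int_{\{F>\lambda/2\}}F+\int_{\{g>\eta\lambda\}}F .$$
Multiply by $(q-1)\lambda^{q-2}$ and integrate over $0<\lambda<k/\Gamma$. With $J_k=\int F\min(F,k)^{q-1}<\infty$, we obtain
$$\Gamma^{1-q}J_k\le C(\eta+\Gamma^{1-s})J_k+\eta^{1-q}\int Fg^{q-1}.$$
Choose $\Gamma$ large, then $\eta$ small, and let $k\to\infty$. This gives $\int F^q\le C\int Fg^{q-1}<\infty$. Hölder's inequality finishes the proof. ∎

## 3. A square function estimate

Enlarge $K$ so that $I\in\mathcal P(p,K)$, and fix $\bar a\in\mathcal P(p,K)$. Let $W_q$ be the space of functions in $W^{1,2}_q(\Omega)$ that vanish at $t=-1$. Since $\bar a$ is Lipschitz in $v$, the map $P:W_q\to L^q(\Omega)$ is bijective for each $1<q<\infty$ [K1]. Its inverse $R_0$ is independent of $q$. It is also *causal*: $R_0f$ up to time $T$ depends only on $f$ up to time $T$. We use these facts only qualitatively.

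**Lemma 6.** *There is a neighbourhood of $(p,2)$, depending only on $d,p,K,\Lambda$, such that for all $(q,s)$ in it and all $\varphi_k\in W_q$,*
$$\|(\partial_t\varphi_k)\|_{L^q(\Omega;\ell^s)}+\|(\nabla_v^2\varphi_k)\|_{L^q(\Omega;\ell^s)}\le C\|(P\varphi_k)\|_{L^q(\Omega;\ell^s)}.$$
*In particular, by causality, $\mathcal P(p,K)\subset\mathcal P(q,C)$ for $q$ near $p$.*

*Proof.* By vector-valued Calderón–Zygmund theory, $\nabla_v^2(\partial_t-\Delta_v)^{-1}$ is bounded on $L^q(\Omega;\ell^s)$, locally uniformly in $1<q,s<\infty$. Hence so is
$$U=P(\partial_t-\Delta_v)^{-1}=\mathrm{Id}+(I-\bar a):\nabla_v^2(\partial_t-\Delta_v)^{-1}.$$
By (2), $\|U^{-1}\|_{L^p\to L^p}\le C$. The Marcinkiewicz–Zygmund theorem extends this bound to $L^p(\Omega;\ell^2)$.

We now use Shneiberg's theorem in its quantitative form [ABES, Appendix]. It says that an operator bounded on a complex interpolation scale, and bounded below at an interior parameter, is bounded below at nearby parameters. The neighbourhood and the new bound depend only on the given bounds and that parameter.

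Apply this along all segments of a fixed small length centred at $(1/p,1/2)$. We get $\|f\|\le C\|Uf\|$ in $L^q(\Omega;\ell^s)$ for $(q,s)$ near $(p,2)$. Take $f_k=(\partial_t-\Delta_v)\varphi_k$. ∎

Fix $1<q_1<p<q_2$ and $\nu\in(1,\min(2,q_1))$ with two properties. First, $1/q_1-1/q_2<1/(d+2)$. Second, Lemma 6 applies to $(q,2)$ and to $(q/\nu,2/\nu)$ for all $q\in[q_1,q_2]$.

Fix $r\in[0,1]$, and write the $y$-component of $B_rx$ as $G_0v+Gy$. For $\xi\in\mathbb R^n$ set
$$b(t)=b_\xi(t)=G_0^Te^{tG^T}\xi .$$
Partition $[-1,1]$ into the maximal dyadic subintervals $I$ with $|I|^{3/2}\sup_I|b|\le1$. Define $\mu_\xi(t)=|I|^{-1}$ for $t\in I$, and let $\sigma=1/(2n+1)$. All constants below are uniform in $r$ and $\xi$.

**Lemma 7.**

*(i) For each interval $J\subset[-1,1]$, we have $|J|\sup_J|b'|\le C\sup_J|b|$.*

*(ii) If the partition has more than one interval, each of them satisfies $c\le|I|^{3/2}\sup_I|b|\le1$.*

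*(iii) If $J$ is the union of $m$ consecutive intervals of the partition, then $|J|\le Cm|I|$ for each of these intervals $I$.*

*(iv) $\mu_\xi\ge c(1+|\xi|)^{2\sigma}$.*

*Proof.* By Cayley–Hamilton, each component of $b$ solves a monic constant-coefficient ODE of order $n$ with bounded coefficients. The coefficients stay bounded when $J$ is rescaled to unit length. By compactness, for $t\in J$,
$$|J|\sup_J|b'|+\sup_{3J}|b|\le C\sum_{k<n}|J|^k|b^{(k)}(t)|\le C'\sup_J|b| .$$
This proves (i). It also proves (ii), since the parent of $I$ lies in $3I$ and violates the defining inequality.

The rank assumptions imply that $[G_0,GG_0,\dots,G^{n-1}G_0]$ has rank $n$ for every $r\in[0,1]$. Hence $\sup_J|b|\ge c|J|^{n-1}|\xi|$. Together with $\mu_\xi\ge1/2$, this gives (iv).

For (iii), assume $m\ge2$ and let $\beta=\sup_J|b|$. By (ii), each of the $m$ intervals has length at least $c\beta^{-2/3}$. By (i), $|b|\ge\beta/2$ on a subinterval of $J$ of length $c|J|$. Each partition interval meeting it has length at most $C\beta^{-2/3}$. So $|J|\le Cm\beta^{-2/3}$. ∎

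Given $(t,v)$, let $(V_s)_{-1\le s\le t}$ be the diffusion with generator $\bar a(s,\cdot):\nabla_v^2$, run backward in time from $V_t=v$. For bounded $f$ with bounded support, define
$$R_bf(t,v)=\mathbb E\int_{-1}^t\exp\Big(i\int_s^tb(\tau)\cdot V_\tau\,d\tau\Big)f(s,V_s)\,ds .$$
For $b=0$ this is $P^{-1}f$. We have $|R_bf|\le R_0|f|$, and the right side has Gaussian decay in $v$.

By the Markov property, $u=R_bf$ satisfies $u=R_0(f+i(b\cdot v)u)$. Thus $u\in W_q$ for all $q$, and $(P-ib\cdot v)u=f$. Itô's formula gives $R_b(P-ib\cdot v)\varphi=\varphi$ for $\varphi\in C_c^\infty((-1,\infty)\times\mathbb R^d)$.

**Lemma 8.** *Let $I=[t_1,t_2]$ belong to a partition with more than one interval. If $f=0$ on $I\times\mathbb R^d$, then $u=R_bf$ satisfies*
$$\|u(t_2)\|_\infty\le(1-c)\|u(t_1)\|_\infty .$$

*Proof.* Translate in $v$, multiply $u$ by a unimodular function of $t$, and rescale. We may then assume that
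$$I=[0,1],\qquad c\le\sup_I|b|\le1,\qquad |b'|\le C,\qquad |u|\le1\text{ on }I\times\mathbb R^d,\qquad u(1,0)\ge0 .$$
We must prove $u(1,0)\le1-c$.

There is an interval $[s_0,s_1]\subset[c,1]$ of length $c$ on which $b\cdot e\ge c$ for some unit vector $e$. Hence there is a path $\pi_1$ supported in this interval, with Lipschitz constant at most $C$, such that $\int b\cdot\pi_1=\pi$. Put $\pi_0=0$.

Start the diffusion at $V_1=0$ and set
$$Z=\exp\Big(i\int_{s_0}^1b\cdot V\Big)u(s_0,V_{s_0}),\qquad \mathcal E_j=\Big\{\sup_{[s_0,1]}|V-\pi_j|<\epsilon\Big\}\quad(j=0,1).$$
Then $|Z|\le1$ and $\mathbb EZ=u(1,0)$.

Both events have probability at least $e^{-A}$ for some $A=A(\epsilon)$. Indeed, for large $A$, Itô's formula shows that $e^{As}(\epsilon^2-|V_{1-s}-\pi_j(1-s)|^2)^2$, stopped when it first vanishes, is a submartingale.

Since $|Pu|\le|v|$, the Krylov–Safonov interior Hölder estimate [KS] gives $|u(s_0,v)-u(s_0,0)|\le C|v|^\alpha$ for $|v|\le1$. So, for a fixed small $\epsilon$,
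$$|Z-(-1)^ju(s_0,0)|\le\tfrac12\quad\text{on }\mathcal E_j .$$
On one of the two events we therefore have $\operatorname{Re}Z\le1/2$. Hence $u(1,0)\le1-e^{-A}/2$. ∎

**Proposition 9.** *Let $q\in[q_1,q_2]$. Take finitely many $\xi_k\in\mathbb R^n$ and bounded $f_k$ with bounded support. Put $u_k=R_{b_{\xi_k}}f_k$ and $\mu_k=\mu_{\xi_k}$. Then, in the norm of $L^q(\Omega;\ell^2)$,*
$$\|(\mu_ku_k)\|+\|(\mu_k^{1/2}\nabla_vu_k)\|+\|(\nabla_v^2u_k)\|\le C\|(f_k)\| .$$

*Proof.* **Step 1: the first term.** Drop the index $k$ for the moment. Let $I_1,I_2,\dots$ be the partition in increasing order, and put $h_i=R_0(|f|^\nu1_{I_i})$.

Fix $t\in I_j$, $v\in\mathbb R^d$ and $i\le j$. The functional $f\mapsto R_b(f1_{I_i})(t,v)$ is integration against a complex measure. Its variation is dominated by the corresponding measure for $b=0$.

Its total variation is at most $Ce^{-c(j-i)}|I_i|$. Indeed, $|f|\le1$ implies $|R_b(f1_{I_i})|\le|I_i|$. The supremum over $v$ does not increase after $I_i$, and Lemma 8 applies on each interval strictly between $I_i$ and $I_j$.

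Hölder's inequality now gives
$$|R_b(f1_{I_i})(t,v)|\le\big(Ce^{-c(j-i)}|I_i|\big)^{1-1/\nu}h_i(t,v)^{1/\nu}.$$
Let $J=I_i\cup\dots\cup I_j$. Since $h_i$ vanishes at the left end of $J$, we have $h_i(t,v)\le|J|\,\mathcal M_t(\partial_th_i)(t,v)$. Here $\mathcal M_t$ is the uncentred maximal operator in $t$. By Lemma 7(iii), $|I_i|\le|J|\le C(j-i+1)|I_j|$. Summing over $i\le j$ yields
$$\mu|u|\le C\sup_i(\mathcal M_t\partial_th_i)^{1/\nu}\le C\Big(\sum_i(\mathcal M_t\partial_th_i)^{2/\nu}\Big)^{1/2}.$$
Restore $k$. The Fefferman–Stein vector-valued maximal inequality and Lemma 6 give
$$\|(\mu_ku_k)\|^\nu\le C\|(\partial_th_{k,i})_{k,i}\|_{L^{q/\nu}(\ell^{2/\nu})}\le C\|(|f_k|^\nu1_{I_{k,i}})_{k,i}\|_{L^{q/\nu}(\ell^{2/\nu})}=C\|(f_k)\|^\nu .$$

**Step 2: the derivatives.** For each $k$, tile $\Omega$ by boxes $I\times(v_*+|I|^{1/2}[0,1]^d)$, where $I$ runs over the $k$-th partition and $v_*\in|I|^{1/2}\mathbb Z^d$. Adjacent intervals have comparable lengths by Lemma 7(iii). So each box has a cutoff $\zeta$, equal to $1$ on the box, such that on $\operatorname{supp}\zeta$
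$$|\partial_t\zeta|+|\nabla_v\zeta|^2+|\nabla_v^2\zeta|+|b_{\xi_k}\cdot(v-v_*)|\le C\mu_k .$$
For fixed $k$, the supports can be taken to have bounded overlap. Set
$$\varphi_{k,\zeta}=\zeta\exp\Big(-iv_*\cdot\int_{-1}^tb_{\xi_k}\Big)u_k\in W_q .$$
Then $|\nabla_v^2\varphi_{k,\zeta}|=|\nabla_v^2u_k|$ on the box, and
$$|P\varphi_{k,\zeta}|\le C1_{\operatorname{supp}\zeta}\big(|f_k|+\mu_k|u_k|+\mu_k^{1/2}|\nabla_vu_k|\big).$$
Apply Lemma 6 to the whole family $(\varphi_{k,\zeta})$ and use Step 1. We obtain
$$\|(\nabla_v^2u_k)\|\le C\|(f_k)\|+C\|(\mu_k^{1/2}\nabla_vu_k)\| .$$
Finally, use the standard pointwise interpolation inequality
$$|\nabla_vu|\le C\big(\varrho\,\mathcal M_v\nabla_v^2u+\varrho^{-1}\mathcal M_vu\big),\qquad\varrho>0,$$
where $\mathcal M_v$ is the maximal operator in $v$. Take $\varrho=\epsilon\mu_k(t)^{-1/2}$. By Fefferman–Stein,
$$\|(\mu_k^{1/2}\nabla_vu_k)\|\le C\epsilon\|(\nabla_v^2u_k)\|+C\epsilon^{-1}\|(\mu_ku_k)\|.$$
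Choosing $\epsilon$ small completes the proof. ∎

## 4. The model operators

A *model operator* is an operator
$$M=\partial_t-\bar a(t,v):\nabla_v^2-(G_0v+Gy)\cdot\nabla_y,\qquad\bar a\in\mathcal P(p,K),\quad r\in[0,1].$$
It annihilates affine functions of $v$. Let $X^{q,s}=L^q(\Omega;H^s(\mathbb R^n))$, with norm $\|\cdot\|_{q,s}$. Fix $\chi_*\in C_c^\infty(\mathbb R^N)$ equal to $1$ on $[-1,1]^N$.

**Proposition 10.** *There is a causal linear operator $S$ with $MSf=f$ such that, for $q\in[q_1,q_2]$ and $s\in\mathbb R$,*
$$\|Sf\|_{q,s+\sigma}+\|\nabla_vSf\|_{q,s+\sigma}+\|\nabla_v^2Sf\|_{q,s}\le C_s\|f\|_{q,s},\tag{6}$$
$$\|\chi_*Sf\|_{q_2,s}+\|\nabla_v(\chi_*Sf)\|_{q_2,s}\le C_s\|f\|_{q_1,s+1}.\tag{7}$$
*Moreover, $SM\varphi=\varphi$ whenever $\varphi$ has bounded support, vanishes near $t=-1$, and satisfies $\varphi,\nabla_v^2\varphi,\partial_t\varphi\in X^{q,s}$ for some such $q,s$.*

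*Proof.* The change of variables $y'=e^{tG}y$ preserves these spaces. After this change and a Fourier transform in $y'$, the operator $M$ becomes $P-ib_\xi\cdot v$. For bounded $f$ with bounded support, define $\widehat{Sf}(\xi)=R_{b_\xi}\hat f(\xi)$.

This is continuous in $\xi$ with values in $W_q$, by dominated convergence and the identity $u=R_0(f+i(b\cdot v)u)$. Apply Proposition 9 with $f_k=(1+|\xi_k|)^s\hat f(\xi_k)$, where $\xi_k$ runs over a fine grid in a large cube. Refine the grid, enlarge the cube, and use Fatou's lemma, Plancherel's theorem and Lemma 7(iv). This proves (6), and $S$ extends by density.

The equation bounds $\partial_t(\chi_*Sf)$ in $X^{q_1,s}$ by $C_s\|f\|_{q_1,s+1}$. Since $1/q_1-1/q_2<1/(d+2)$, the $H^s$-valued parabolic Sobolev embedding gives (7).

The last assertion holds for smooth $\varphi$ by the corresponding property of $R_b$. The general case follows by mollification, under which $M\varphi$ converges in $X^{q,s-1}$. ∎

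For $\tau>0$ write $Q_\rho^\tau=Q_\rho\cap\{t<\tau\}$.

**Lemma 11 (interior estimates).**

*(i) Suppose $Mh=0$ in $Q_{1/2}^\tau$, and that $h$ and $\nabla_v^2h$ belong locally to $X^{q_1,0}$ up to time $\tau$. Then*
$$\|\nabla_v^2h\|_{L^{q_2}(Q^\tau_{1/4})}\le C\|h\|_{L^1(Q^\tau_{1/2})}.$$
*If $\bar a=I$, the same bound holds for $\|h\|_{C^3(Q_{1/4}^\tau)}$.*

*(ii) Suppose $w$ belongs locally to $X^{q_2',0}$, and $\int wM\varphi=0$ for all $\varphi\in C_c^\infty(Q_{1/2})$. Then*
$$\|w\|_{L^{q_1'}(Q_{1/4})}\le C\|w\|_{L^1(Q_{1/2})}.$$

*Proof.* Fix an integer $m>n/2$ and radii $1/3\le\rho<\rho'\le2/5$. Take a finite chain of cutoffs $\chi_i\in C_c^\infty(Q_{\rho'})$, all equal to $1$ on $Q_\rho$, with $\chi_i=1$ near $\operatorname{supp}\chi_{i+1}$. In this proof, $\lesssim$ allows a factor $C(\rho'-\rho)^{-C}$. The commutator
$$[M,\chi]=(M\chi)-2\bar a\nabla_v\chi\cdot\nabla_v$$
has coefficients that are smooth in $y$, because $\bar a$ does not depend on $y$.

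(i) All norms are taken over $t<\tau$, which is legitimate by causality. Put $N_i(q,s)=\|\chi_ih\|_{q,s}+\|\nabla_v(\chi_ih)\|_{q,s}$. We have $\chi_{i+1}h=S[M,\chi_{i+1}](\chi_ih)$. So (6) and (7) give
$$N_{i+1}(q_1,s+\sigma)\lesssim N_i(q_1,s),\qquad N_{i+1}(q_2,m)\lesssim N_i(q_1,m+1),$$
$$\|\nabla_v^2(\chi_{i+1}h)\|_{q_2,m}\lesssim N_i(q_2,m).$$
Start at $s=-m$, and use the embeddings $L^1(\mathbb R^n)\subset H^{-m}$ and $H^m\subset L^\infty(\mathbb R^n)$. After finitely many steps, we find that
$$\Theta(\rho)=\|h\|_{L^{q_2}(Q_\rho^\tau)}+\|\nabla_v^2h\|_{L^{q_2}(Q_\rho^\tau)}$$
satisfies
$$\Theta(\rho)\lesssim\|h\|_{L^{q_1}(Q^\tau_{\rho'})}+\|\nabla_vh\|_{L^{q_1}(Q^\tau_{\rho'})}.$$
The same chain with slightly larger radii shows that $\Theta(2/5)<\infty$.

Interpolate $\nabla_vh$ between $h$ and $\nabla_v^2h$, and $L^{q_1}$ between $L^1$ and $L^{q_2}$. This gives
$$\Theta(\rho)\le\tfrac12\Theta(\rho')+C(\rho'-\rho)^{-C}\|h\|_{L^1(Q^\tau_{1/2})}.$$
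The standard iteration lemma [Gi, Lemma 6.1] yields $\Theta(1/3)\le C\|h\|_{L^1(Q^\tau_{1/2})}$.

Running the chain again inside $Q_{1/3}$, with larger $m$, bounds every $\partial_y^\alpha h$. If $\bar a=I$, then
$$(\partial_t-\Delta_v)\partial_y^\alpha h=\partial_y^\alpha\big((G_0v+Gy)\cdot\nabla_yh\big).$$
Interior estimates for the heat equation, applied inductively, then bound all derivatives of $h$ on $Q_{1/4}^\tau$.

(ii) For $f\in C_c^\infty$, the function $\chi_{i+1}Sf$ is an admissible test function, by (6) and mollification. Hence
$$\int\chi_{i+1}wf=-\int\chi_iw\,[M,\chi_{i+1}]Sf .$$
By duality, (6) and (7) give
$$\|\chi_{i+1}w\|_{q_2',s+\sigma}\lesssim\|\chi_iw\|_{q_2',s},\qquad\|\chi_{i+1}w\|_{q_1',m}\lesssim\|\chi_iw\|_{q_2',m+1}.$$
Thus $w\in L^{q_1'}_{\rm loc}$ and $\|w\|_{L^{q_1'}(Q_\rho)}\lesssim\|w\|_{L^{q_2'}(Q_{\rho'})}$. Since $q_2'<q_1'$, we conclude by interpolation and iteration as in (i). ∎

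Fix $q_0\in(q_1,p)$. The next lemma passes from the mixed spaces to ordinary Lebesgue spaces.

**Lemma 12.** *If $f$ is bounded and vanishes outside $Q_{1/2}$, then*
$$\|Sf\|_{L^1(Q_1)}+\|\nabla_v^2Sf\|_{L^1(Q_1)}\le C\|f\|_{L^{q_0}}.$$

*Proof.* Let $\psi_0$ be a scalar function and $\psi$ a matrix field, both bounded by $1$ and vanishing outside $Q_1$. Define $w$ by
$$\int wf=\int(\psi_0Sf+\psi:\nabla_v^2Sf).$$
By (6), $\|w\|_{q_2',0}\le C$, and hence $\|w\|_{L^1(Q_1)}\le C$. Also
$$\int wM\varphi=\int(\psi_0\varphi+\psi:\nabla_v^2\varphi),\qquad\varphi\in C_c^\infty(Q_1).\tag{8}$$
By duality, it suffices to prove $\|w\|_{L^{q_0'}(Q_{1/2})}\le C$.

In this proof, charts and cylinders are those of the drift matrix of $M$. This matrix is $B_r$ with its first block row replaced by zero. For $z=(t_0,v_0,y_0)\in Q_1$, let $\varrho(z)=\operatorname{dist}(z,\partial Q_1)$ and $\bar r(z)=c\varrho(z)$. For small $c$, the cylinder $Q_{\bar r(z)}(z)$ lies in $Q_1$, and $\varrho$ is comparable to $\varrho(z)$ on it.

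For $\rho\le\bar r(z)$, the chart $\Phi_{z,\rho}$ transforms $\rho^2M$ into another model operator. Its parameter is $r\rho$, and its coefficient is $\bar a(t_0+\rho^2t,v_0+\rho v)\in\mathcal P(p,K)$. The function $w\circ\Phi_{z,\rho}$ satisfies (8) for this operator, with data $\rho^2\psi_0\circ\Phi_{z,\rho}$ and $\psi\circ\Phi_{z,\rho}$.

Restrict these data to $Q_1$, and construct $w_1$ from them and the new operator as $w$ was constructed. Then $\|w_1\|_{L^1(Q_1)}\le C$, and Lemma 11(ii) gives
$$\|w\circ\Phi_{z,\rho}-w_1\|_{L^{q_1'}(Q_{1/4})}\le C\langle|w|\rangle_{z,\rho}+C .$$

Put $F=\varrho^D|w|1_{Q_1}$ and $g=C1_{Q_1}$. The last display gives hypothesis (ii) of Lemma 5 at radius $\rho/4$, with $s=q_1'$. Hypothesis (i) follows from $\|w\|_{L^1(Q_1)}\le C$ and (5). Since $q_0'<q_1'$, we get $\|F\|_{q_0'}\le C$, as required. ∎

## 5. Proof of Theorem 1

Fix $q_3\in(q_0,p)$ and put $\theta=1/q_0-1/q_3$. Write $\mathcal M_3f=(\mathcal M|f|^{q_3})^{1/q_3}$. Define
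$$F=1_{\{t<T\}}|\nabla_v^2u|,\qquad g_0=\mathcal M_3\Big(1_{\{t<T\}}\big(|Lu|+|\nabla_vu|+r_0^{-2}|u|\big)\Big)+\gamma^\theta\mathcal M_3F .$$
Fix $z=(t_0,x_0)$ with $t_0<T$. For $r\le r_0$, put $u_r=r^{-2}u\circ\Phi_{z,r}$ and $\tau=(T-t_0)/r^2$. Define
$$E(r)=\min_{\alpha\in\mathbb R,\ \beta\in\mathbb R^d}\int_{Q_1^\tau}|u_r-\alpha-\beta\cdot v| .$$
Clearly
$$E(r_0)+E(r_0/4)\le Cg_0(z).\tag{9}$$

**Step 1: decomposition.** Let $M$ be the model operator with parameter $r$ and the coefficient $\bar a$ from (3). By (5),
$$Mu_r=(Lu)\circ\Phi_{z,r}+(a\circ\Phi_{z,r}-\bar a):\nabla_v^2u_r+(B_rx)_v\cdot\nabla_vu_r ,$$
where $(B_rx)_v$ is the $v$-component. It is $O(r^2)$ on $Q_1$, so the last term is at most $C|\nabla_vu|\circ\Phi_{z,r}$. Hölder's inequality, (3) and the boundedness of the coefficients give
$$\|Mu_r\|_{L^{q_0}(Q_1^\tau)}\le Cg_0(z).\tag{10}$$

Let $w=S(1_{Q^\tau_{1/2}}Mu_r)$ and $h=u_r-\alpha-\beta\cdot v-w$, with the minimizing $\alpha,\beta$. Then $Mh=0$ in $Q_{1/2}^\tau$. Lemmas 12 and 11(i) give
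$$\|\nabla_v^2w\|_{L^1(Q_1)}\le Cg_0(z),\qquad\|\nabla_v^2h\|_{L^{q_2}(Q^\tau_{1/4})}\le C\big(E(r)+g_0(z)\big).\tag{11}$$
Moreover, $F\circ\Phi_{z,r}\le1_{\{t<\tau\}}(|\nabla_v^2w|+|\nabla_v^2h|)$ on $Q_{1/4}$.

**Step 2: control of $E$.** Let $M_0$ be the model operator with parameter $r$ and $\bar a=I$. Its solution operator $S_0$ is a time integral of Gaussian convolutions composed with a linear flow. Hence $S_0$ is bounded on $L^1$. By (10),
$$e:=\int_{Q_1^\tau}\big(|\nabla_v^2u_r|+|M_0u_r|\big)\le C\big(\langle F\rangle_{z,r}+g_0(z)\big).$$
Put $w_0=S_0(1_{Q_1^\tau}M_0u_r)$ and $h_0=u_r-\alpha-\beta\cdot v-w_0$. Then $\|w_0\|_{L^1}\le Ce$. By Lemma 11(i), $\|h_0\|_{C^3(Q_{1/4}^\tau)}\le C(E(r)+e)$.

Let $0<\vartheta\le1/4$. On $Q_\vartheta$ we have $v=O(\vartheta)$, $t=O(\vartheta^2)$ and $y=O(\vartheta^3)$. The equation gives $\partial_th_0(0)=\Delta_vh_0(0)$. Since $u_{\vartheta r}(t,x)=\vartheta^{-2}u_r(\vartheta^2t,\delta_\vartheta x)$, Taylor's formula yields
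$$E(\vartheta r)\le C|\nabla_v^2h_0(0)|+C\vartheta E(r)+C_\vartheta e .$$
Integrate $\nabla_v^2h_0=\nabla_v^2u_r-\nabla_v^2w_0$ against a smooth probability density supported in $Q_\vartheta\cap\{t<0\}$, and move the derivatives off $w_0$. This gives
$$|\nabla_v^2h_0(0)|\le C\vartheta E(r)+C_\vartheta e.$$
For a fixed small $\vartheta$, therefore,
$$E(\vartheta r)\le\tfrac12E(r)+C\big(\langle F\rangle_{z,r}+g_0(z)\big).$$
Also $E(\rho)\le CE(r)$ for $\vartheta r\le\rho\le r$. Iterating from $r_0/4$ and using (9), we obtain
$$E(r)\le C\sup_{r\le\rho\le r_0/4}\langle F\rangle_{z,\rho}+Cg_0(z),\qquad r\le r_0/4.\tag{12}$$

**Step 3: conclusion.** Apply Lemma 5 with $q=p$, $s=q_2$, $\bar r=r_0/4$ and $g=Cg_0$. Hypothesis (i) follows from (9) and from (11) at $r=r_0$. Hypothesis (ii) follows from (11) and (12). Since $\mathcal M_3$ is bounded on $L^p$, we get, in $L^p(\{t<T\})$,
$$\|\nabla_v^2u\|\le C\big(\|Lu\|+\|\nabla_vu\|+r_0^{-2}\|u\|\big)+C\gamma^\theta\|\nabla_v^2u\| .$$
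Here $C$ does not depend on $\gamma$ or $r_0$. Choose $\gamma$ small, and use $\|\nabla_vu\|\le\epsilon\|\nabla_v^2u\|+C\epsilon^{-1}\|u\|$. Since $Yu=Lu+a:\nabla_v^2u$, this proves (4).

To obtain (1), apply (4) to $\psi(t)u(x)$ for a fixed nonzero $\psi\in C_c^\infty(\mathbb R)$. This bounds $\nabla_v^2u$, and then $Bx\cdot\nabla u=\mathcal Au-a:\nabla_v^2u$. ∎

## 6. Proof of Theorem 2

Fix $z$ and a small $r$. Put $\tilde a=a\circ\Phi_{z,r}$ and $\tilde L=\partial_t-B_rx\cdot\nabla-\tilde a:\nabla_v^2$. By (5), $\tilde L$ satisfies the assumed estimate with constants $C_0$ and $r^2C_1$. The modulus of continuity of $\tilde a$ in $y$ is at most $\omega(r^3\,\cdot)$.

Write $e^{-tB_r}(w,0)=(U_tw,W_tw)$. For $|t|\le2$, both $U_t-I$ and $\partial_tU_t$ are $O(r^2)$. Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $[-1,1]^d$. Introduce coordinates $(w,\eta)$ by
$$v=\Psi_t(w):=U_tw+\chi(w)(w-U_tw),\qquad y=W_tw+e^{-tG}\eta .$$
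The correction $\chi(w)(w-U_tw)$ is $O(r^2)$ together with its derivatives, uniformly in $w$. So for small $r$ this is a global change of variables, with Jacobian $1+O(r^2)$. Moreover,
$$\nabla_vw=I+O(r^2),\qquad\nabla_x\eta=O(1),\qquad\nabla_v^2(w,\eta)=O(r^2),$$
$$\partial_tx|_{w,\eta}+B_rx=O\big(r^2(1+|\eta|)\big).$$

Define $\bar a(t,w)=\tilde a(t,\Psi_t(w),W_tw)$. This field is elliptic and Lipschitz in $w$. Since $\Psi_t$ is the identity on $[-1,1]^d$, we have $|\tilde a(t,v,y)-\bar a(t,v)|\le\omega(Cr^3)$ on $Q_1$. So (3) holds for small $r$.

It remains to check (2). Given $\varphi$, take $u=\varphi(t,w)\zeta(r\eta)$, where $\zeta\ne0$ is a fixed smooth function supported in the unit ball. Put $\Sigma=(|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|)1_{\{|\eta|\le1/r\}}$. The chain rule gives
$$\nabla_v^2u=\zeta\,\nabla^2\varphi+O(r)\Sigma,\qquad\tilde Lu=\zeta\,P\varphi+O\big(r+\omega(Cr^2)\big)\Sigma .$$
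Insert $u$ into the estimate for $\tilde L$ and integrate out $\eta$. In $L^p((-1,T)\times\mathbb R^d)$, we obtain
$$\|\nabla^2\varphi\|\le(C_0+o(1))\|P\varphi\|+o(1)\big(\|\varphi\|+\|\nabla\varphi\|+\|\nabla^2\varphi\|\big).$$
The terms $o(1)$ tend to $0$ as $r\to0$, at a rate depending only on $\omega,C_0,C_1,p,\Lambda,B$. Finally,
$$\|\varphi\|+\|\nabla\varphi\|\le C(\|\partial_t\varphi\|+\|\nabla^2\varphi\|)\le C(\|P\varphi\|+\|\nabla^2\varphi\|).$$
Hence $\bar a\in\mathcal P(p,2C_0)$ for small $r$. ∎

## 7. Proof of Corollary 3

The following parabolic results are known. In each, estimate (2) holds with a constant depending only on $d,p,\Lambda$.

- Family (a), for every $1<p<\infty$: Dong [D], extending work of Kim and Krylov.
- Family (b), for $p=2$: Kim and Krylov [KK, Theorem 3.2].
- Family (c), for $p=2$: Dong and Krylov [DK, Theorem 2.1].

For (d) and $p=2$, we recall the classical Cordes argument. Regard $Z=(\kappa^{-1}\partial_t\varphi,-\nabla^2\varphi)$, $A=(\kappa,\bar a)$ and $A_0=(1,I)$ as Euclidean vectors, so that $P\varphi=A\cdot Z$. The Cordes condition says that $\operatorname{dist}(A_0,\mathbb RA)^2\le1-\varepsilon$. Hence
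$$|A_0\cdot Z|\le C|P\varphi|+\sqrt{1-\varepsilon}\,|Z|.$$
Integration by parts gives $\|Z\|_2\le\|A_0\cdot Z\|_2$ on $(-1,T)\times\mathbb R^d$. So (2) holds.

Each family is stable under mollification in $v$. By Lemma 6, the mollified fields lie in one class $\mathcal P(p,K)$ for the stated range of $p$. They converge to the original field in $L^1(Q_1)$. Theorem 1 therefore applies, after halving $\gamma$.

Case 1 corresponds to $\bar a=\bar a(t)$, which belongs to (a). In cases 2–5, let $x_1,\dots,x_j$ be the rough spatial variables. For $v\in[-1,1]^d$ put
$$\bar a(t,v)=(a\circ\Phi_{z,r})(t,v_1,\dots,v_j,0,\dots,0).$$
Extend $\bar a$ to all $v$ by nearest-point projection onto the cube. Then $\sup_{Q_1}|a\circ\Phi_{z,r}-\bar a|\to0$ as $r\to0$, uniformly in $z$.

If $a_{11}$ or $a_{11}+a_{22}$ is uniformly continuous in $x$, an $o(1)$ change of $\bar a_{11}$ makes the corresponding quantity depend only on $t$. This at worst replaces $\Lambda$ by $2\Lambda$. If the first row of $B$ vanishes, the $x_1$-component of $\Phi_{z,r}$ does not depend on $t$. So $a_{11}(x_1)$ becomes a function of $v_1$ only.

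Thus cases 2, 3, 4 and 5 fall under (a), (b), (c) and (d), respectively. ∎

## 8. Proof of Theorem 4

Let $J_j=[-4^{-j},-4^{-j-1})$. For $k\ge1$, put $a_k(t,y)=1-\varepsilon\cos(8^jy)$ when $t\in J_j$ with $1\le j\le k$, and $a_k=1$ at all other times. Let $L_k=\partial_t-v\partial_y-a_k\partial_v^2$. We solve $L_ku=0$ on $(-1,1)$ with $u(-1)=e^{iv}$, using the Duhamel series around $a=1$.

**Positivity.** The free evolution sends $e^{i(\eta v+\xi y)}$ to a plane wave whose frequency satisfies $\eta'=\xi$, with damping factor $\exp(-\int\eta^2dt)$. At a time in $J_j$, the perturbation $(a_k-1)\partial_v^2$ replaces $\xi$ by $\xi\pm8^j$, each with the positive weight $\varepsilon\eta^2/2$.

So the $m$-th term of the series is the Fourier transform of a positive measure. Its mass is at most $\varepsilon^m$, because $\int\eta^2e^{-\int\eta^2}dt\le1$. It is supported in $|\eta|+|\xi|\le C_k(m+1)$. The series therefore converges with all spatial derivatives, and
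$$u(t)=\int e^{i(\eta v+\xi y)}\,d\mathfrak m_t(\eta,\xi),\qquad\mathfrak m_t\ge0,\qquad|u|\le(1-\varepsilon)^{-1}.$$

**Growth.** Fix $t\in J_{k+1}$ and a subset $\{j_1<\dots<j_m\}$ of $\{1,\dots,k\}$. Keep only the contributions with jumps $+8^{j_l}$ at times $s_l\in[-4^{-j_l},-4^{-j_l}/2]$. Put $j_0=0$, $s_0=-1$ and $s_{m+1}=t$. Then $\eta(s)=1+\sum_{l=1}^m8^{j_l}(s-s_l)_+$. For $0\le l\le m$ this gives
$$\eta\le2^{j_l+1}\text{ on }[s_l,s_{l+1}],\qquad\int_{s_l}^{s_{l+1}}\eta^2\le4,\qquad\eta(s_{l+1})\ge2^{j_l}/4 .$$
The contribution of this subset to $\int\eta^2d\mathfrak m_t$ is therefore at least
$$e^{-4(m+1)}\,\frac{4^{j_m}}{16}\prod_{l=1}^m\Big(\frac\varepsilon2\cdot\frac{4^{j_{l-1}}}{16}\cdot\frac{4^{-j_l}}2\Big)=\frac{e^{-4}}{16}(c_0\varepsilon)^m,\qquad c_0=\frac{e^{-4}}{64}.$$
Summing over all subsets gives
$$\int_{[0,2^{k+1}]\times[0,8^{k+1}]}\eta^2\,d\mathfrak m_t\ge c(1+c_0\varepsilon)^k .$$

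Choose $\zeta\in C_c^\infty((-1,1)^2)$ whose Fourier transform is even, nonnegative, and at least $1/2$ on $[0,2]\times[0,8]$. Test $-\partial_v^2u(t)$ against $16^k\zeta(2^kv,8^ky)$ and apply Hölder's inequality. Integrating over $J_{k+1}$, we get
$$\|\partial_v^2u\|_{L^p(J_{k+1}\times(-1,1)^2)}\ge c\,64^{-k/p}(1+c_0\varepsilon)^k .$$
This tends to infinity with $k$ if $p>\log64/\log(1+c_0\varepsilon)$.

**Localization.** Let $U=\psi(t)(1+v^2+y^2)^{-2}u$, where $\psi\in C_c^\infty(-1,1)$ equals $1$ on $[-1/4,0]$. Uniformly in $k$,
$$\|L_kU\|_p+\|U\|_p\le C+C\|\partial_vU\|_p\le C+C\|\partial_v^2U\|_p^{1/2}.$$
Take real or imaginary parts, approximate, and normalize. We obtain $U_k\in C_c^\infty((-1,1)\times\mathbb R^2)$ with
$$\|\partial_v^2U_k\|_p=1,\qquad\|L_kU_k\|_p+\|U_k\|_p\to0 .$$
For the first assertion, set $a(t,y)=a_k(t-3k,y)$ when $|t-3k|<1$, and $a=1$ otherwise.

For the second, choose $V_k\ge1$ with $\|\partial_tU_k\|_p/V_k\to0$. Choose $c_k$ so that the intervals $|y_2-c_k|<V_k$ are disjoint. On the $k$-th interval set $a(y)=a_k((c_k-y_2)/V_k,y_1)$, and set $a=1$ elsewhere. Fix a nonzero $\chi\in C_c^\infty(\mathbb R)$, and test (1) with
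$$U_k\big((c_k-y_2)/V_k,\,v_1,\,y_1\big)\,\chi(v_2-V_k).$$
Applying $\mathcal A$ to this function gives $-\chi L_kU_k+\chi''U_k+O(V_k^{-1})\chi\,\partial_tU_k$. All norms carry the same factor $V_k^{1/p}$, so (1) fails as $k\to\infty$. ∎
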